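\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\a{{\underline a}}
\def\D{\mathfrak D}
\def\L{\mathcal L}
\def\phi{\varphi}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A closed form error bound for the dimension of $E_2$]{A closed form error bound for the Hausdorff dimension of $E_2$: a short proof of the first hundred decimal digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenkinson and Pollicott determined 100 decimal digits of the Hausdorff dimension of $E_2$, the set of continued fractions with digits 1 and 2, by evaluating a finite sum over periodic points and bounding the discarded tail of a determinant. We give a short proof of their theorem. In a suitable M\"obius coordinate, Hadamard's inequality bounds the $n^{th}$ Taylor coefficient of the determinant by $3\cdot 2^n\phi^{-n^2}$, where $\phi$ is the golden ratio. This one inequality both controls the tail and identifies the zero of the determinant as the dimension.

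The proof uses no spectral theory, numerical integration or test functions. Every step can be checked by hand except the evaluation of the finite sum at two points, for which we use the published values.
\end{abstract}

\maketitle

\section{Introduction}

Write $E_2$ for the Cantor set of continued fractions
$$
[a_1,a_2,a_3,\ldots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cfrac{1}{a_3+\cdots}}}\,,\qquad a_j\in\{1,2\}\,.
$$
No closed formula is known for its Hausdorff dimension. Good \cite{good} placed it between $0.5306$ and $0.5320$, and the interval was narrowed by Bumby \cite{bumby}, Hensley \cite{hensley} and Falk \& Nussbaum \cite{fn}, the last of these certifying 8 decimal digits.

Jenkinson \& Pollicott \cite{jp01} expressed $\dim(E_2)$ as a zero of a series $\D(s)=1+\sum_{n\ge1}\delta_n(s)$, in which $\delta_n(s)$ is an explicit function of the periodic points of period at most $n$. The partial sums could be computed, but the available bound on the tail was too weak to certify any digits. They overcame this in \cite{jp18}, obtaining 100 digits. Their argument treats a transfer operator as a trace class operator on the Hardy space of a disc, whose centre is a root of a polynomial of degree seven. It estimates 400 approximation numbers of the operator by means of 601 numerical integrals, and combines these into a computed bound on $\delta_{26},\delta_{27},\delta_{28}$, with a second bound for the later terms.

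Pollicott \& Vytnova \cite{pv} subsequently reached 200 digits, and De Leo \cite{deleo} 17\,002, by a min-max method. Its principle is very simple: a positive function which is everywhere increased, or everywhere decreased, by the transfer operator gives a bound on the dimension. The work lies in constructing such a function, as a polynomial of high degree obtained from a collocation eigenproblem, and then in certifying a nearly sharp inequality at every point of an interval. For very high precision this is the better method.

The purpose of this note is to prove the theorem of \cite{jp18} with neither computed error bounds nor test functions. All that is needed is the inequality
\begin{equation}\label{main}
|\delta_n(s)|\le 3\cdot 2^n\phi^{-n^2}\qquad (n\ge1,\ s\ge 1/2)\,,
\end{equation}
where $\phi=(1+\sqrt5)/2$. Its proof takes about a page, and uses Cauchy's integral formula and determinants of finite matrices. Putting $n=26$ shows that the tail discarded in \cite{jp18} is below $10^{-132}$, compared with the bound $7.2\times10^{-103}$ obtained there. The same inequality, for $n\ge3$, shows that a zero of $\D$ in $[1/2,1]$ must be the dimension, without any mention of eigenvalues. We thus recover (see Theorem \ref{e2theorem}) the expansion
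\begin{align*}
\dim(E_2)=0.&53128050627720514162446864736847178549305910901839\\
&87798883978039275295356438313459181095701811852398\ldots
\end{align*}

Like all the earlier proofs of these digits, this one involves a machine computation. Here it consists only of evaluating one explicit finite sum at two given rational numbers. We take the two values from \cite{jp18} (see (\ref{values}) below), and have not recomputed them. No lemma or error estimate of that paper is used. Apart from textbook algebra and complex analysis, the only result we quote is Bowen's formula.

Several ingredients are borrowed. The half-plane $\operatorname{Re}x>-1/2$ appears in Mayer's work on the Gauss map \cite{mayer}. The coordinate in which we view it, together with the formulae (\ref{branches}), is the \emph{golden transformation} used by Alkauskas \cite{alkauskas} to study the eigenvalues of the Gauss--Kuzmin--Wirsing operator. The trace formula of Lemma \ref{tracelemma} is due to Ruelle \cite{ruelle76}. Bounding a determinant by Hadamard's inequality is Fredholm's classical device, and for transfer operators estimates of the same general shape as (\ref{main}) occur in \cite{ruelle76, jp01, bj, jp18}. What we add is the observation that the golden coordinate makes the constants good enough for a closed form estimate to do all the work.

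\section{Preliminaries}

\subsection{Periodic points}

Let $T_a(x)=1/(a+x)$. For a word $\a=(a_1,\ldots,a_n)\in\{1,2\}^n$, the map $T_\a=T_{a_1}\circ\cdots\circ T_{a_n}$ has a unique fixed point $x_\a$ in $(0,1)$, namely the continued fraction with repeating block $\a$. Its \emph{multiplier} is $\mu_\a=T_\a'(x_\a)\in(-1,1)$.

\subsection{Pressure formula}

The maps $T_1,T_2$ are analytic contractions of $[1/3,3/4]$ with disjoint images, and $E_2$ is their limit set. Bowen's formula (see \cite{bowen, ruelle82}, or \cite[Ch.~5]{falconer}) therefore applies. It states that for each real $s$ the limit
\begin{equation}\label{pressure}
P(s)=\lim_{n\to\infty}\frac1n\log\sum_{\a\in\{1,2\}^n}|\mu_\a|^s
\end{equation}
exists, and that $P(s)=0$ if and only if $s=\dim(E_2)$.

\subsection{Determinant}

As in \cite{jp01, jp18}, set
\begin{equation}\label{tn}
t_n(s)=\sum_{\a\in\{1,2\}^n}\frac{|\mu_\a|^s}{1-\mu_\a}\,,
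\end{equation}
and define the coefficients $\delta_n(s)$ by the identity of formal power series
\begin{equation}\label{delta}
\Delta(z,s)=\sum_{n=0}^\infty\delta_n(s)z^n=\exp\Big(-\sum_{n=1}^\infty t_n(s)\frac{z^n}{n}\Big)\,.
\end{equation}
Equivalently, $\delta_0=1$ and $n\delta_n=-\sum_{k=1}^n t_k\delta_{n-k}$. Thus $\delta_n$ is a polynomial in $t_1,\ldots,t_n$, and is a continuous function of $s$. The partial sums
$$
\D_N(s)=\sum_{n=0}^N\delta_n(s)
$$
are finite expressions in elementary functions.\footnote{If $\tau$ is the trace of the integer matrix $\prod_{j=1}^n\left(\begin{smallmatrix}0&1\\1&a_j\end{smallmatrix}\right)$ and $d=\sqrt{\tau^2-4(-1)^n}$, then the summand in (\ref{tn}) equals $d^{-1}\big((\tau+d)/2\big)^{1-2s}$.}

\section{Golden coordinate, transfer matrix, Taylor bounds}

Throughout this section $s\ge1/2$ is real, $q=\phi^{-2}$, and $U$ is the closed unit disc.

\subsection{Golden coordinate}

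The fixed points of $T_1$ are $1/\phi$ and $-\phi$, and their midpoint is $-1/2$. Hence
$$
w=\zeta(x)=\frac{x-1/\phi}{x+\phi}
$$
maps the half-plane $\operatorname{Re}x\ge-1/2$, together with $\infty$, onto $U$. Put $g_a=\zeta\circ T_a\circ\zeta^{-1}$. Since $T_2(x)=T_1(x+1)$, substitution gives
\begin{equation}\label{branches}
g_1(w)=-qw\,,\qquad g_2(w)=-qS(w)\,,\qquad S(w)=\frac{1+2w/\phi}{2\phi-w}\,,
\end{equation}
where $S$ is the translation $x\mapsto x+1$ in the coordinate $w$.

\begin{lemma}\label{geometry}
For $a=1,2$, both $|g_a|\le q$ and $|g_a'|\le q$ on $U$.
\end{lemma}

\begin{proof}
The translation maps the half-plane into itself, so $|S|\le1$ on $U$. Also $S'(w)=5/(2\phi-w)^2$, and $|2\phi-w|\ge2\phi-1=\sqrt5$ on $U$, so $|S'|\le1$ there.
\end{proof}

The compositions $g_\a=\zeta\circ T_\a\circ\zeta^{-1}$ have the real fixed point $w_\a=\zeta(x_\a)\in(-1,1)$, with $g_\a'(w_\a)=\mu_\a$. In particular $|\mu_\a|\le q^n$ for words of length $n$.

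\subsection{Transfer matrix}

Let $\psi_a=(-g_a')^s$, that is,
$$
\psi_1(w)=q^s\,,\qquad \psi_2(w)=q^s\Big(\frac{\sqrt5}{2\phi-w}\Big)^{2s}\,,
$$
using the principal branch. Then $|\psi_a|\le q^s\le1/\phi$ on $U$. For $f$ holomorphic near $U$ put
$$
\L f=\psi_1\cdot(f\circ g_1)+\psi_2\cdot(f\circ g_2)\,,
$$
which is again holomorphic near $U$. Define a matrix $M=(m_{jk})_{j,k\ge0}$ by $\L(w^k)=\sum_j m_{jk}w^j$. By Parseval's identity and Lemma \ref{geometry}, its columns satisfy
\begin{equation}\label{columns}
\Big(\sum_{j}|m_{jk}|^2\Big)^{1/2}\le\max_U|\L(w^k)|\le c_k:=2\phi^{-1}q^k\,.
\end{equation}
Let $M_N=(m_{jk})_{0\le j,k<N}$.

\begin{lemma}\label{tracelemma}
For each $n\ge1$, $\tr(M_N^n)\to t_n(s)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Since $|m_{jk}|\le c_k$ and $\sum_k c_k<\infty$, the series $\sum m_{k_1k_2}m_{k_2k_3}\cdots m_{k_nk_1}$ converges absolutely. Hence $\tr(M_N^n)\to\sum_k(M^n)_{kk}$. The operator $\L$ may be applied term by term to a Taylor series converging uniformly on $U$, so $(M^n)_{kk}$ is the coefficient of $w^k$ in $\L^n(w^k)$.

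By the chain rule $\L^nf=\sum_{\a\in\{1,2\}^n}\psi_\a\cdot(f\circ g_\a)$, where $\psi_\a$ is holomorphic near $U$ and equals $|g_\a'|^s$ on $[-1,1]$. As $|g_\a|\le q<1$ on $U$, Cauchy's formula and a geometric series give
$$
\sum_{k=0}^\infty(M^n)_{kk}
=\sum_\a\sum_{k=0}^\infty\frac1{2\pi i}\oint_{\partial U}\frac{\psi_\a(w)g_\a(w)^k}{w^{k+1}}\,dw
=\sum_\a\frac1{2\pi i}\oint_{\partial U}\frac{\psi_\a(w)}{w-g_\a(w)}\,dw\,.
$$
By Rouch\'e's theorem the only zero of $w-g_\a(w)$ in $U$ is the simple zero $w_\a$. The residue there is $|\mu_\a|^s/(1-\mu_\a)$.
\end{proof}

\subsection{Taylor bounds}

\begin{prop}\label{taylor}
For all $n\ge1$ and $s\ge1/2$,
$$
|\delta_n(s)|\le b_n:=3\cdot2^n\phi^{-n^2}\,.
$$
\end{prop}

\begin{proof}
For the finite matrix $M_N$ we have $\det(I-zM_N)=\exp\big(-\sum_{n\ge1}\tr(M_N^n)z^n/n\big)$. So by Lemma \ref{tracelemma} and (\ref{delta}), the coefficient of $z^n$ in $\det(I-zM_N)$ tends to $\delta_n(s)$ as $N\to\infty$.

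Up to sign, this coefficient is the sum of the principal $n\times n$ minors of $M_N$. Hadamard's inequality bounds a determinant by the product of the Euclidean lengths of its columns, so (\ref{columns}) gives
$$
|\delta_n(s)|\le\sum_{0\le k_1<\cdots<k_n}c_{k_1}\cdots c_{k_n}
=\frac{2^n\phi^{-n}q^{n(n-1)/2}}{\prod_{j=1}^n(1-q^j)}
=\frac{2^n\phi^{-n^2}}{\prod_{j=1}^n(1-q^j)}\,.
$$
The first equality follows by summing geometric series in $k_1$ and in the gaps $k_{j+1}-k_j$. Finally $q<2/5$, so the denominator is at least $1-\sum_{j\ge1}q^j>1/3$.
\end{proof}

Since $\phi^9>72$ and $\phi^7>28$, we have
\begin{equation}\label{ratio}
b_3<\frac13\,,\qquad \frac{b_{n+1}}{b_n}=2\phi^{-2n-1}<\frac1{14}\quad\text{for }n\ge3\,.
\end{equation}

\begin{cor}\label{tail}
For $s\ge1/2$ the function $\Delta(\cdot,s)$ is entire. The function $\D(s):=\Delta(1,s)$ is continuous on $[1/2,\infty)$, and
$$
|\D(s)-\D_N(s)|<2^{N+3}\phi^{-(N+1)^2}\qquad\text{for }N\ge2\,.
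$$
\end{cor}

\begin{proof}
The bounds $b_n$ do not depend on $s$, and $b_n^{1/n}\to0$. By (\ref{ratio}), $\sum_{n>N}b_n\le\frac{14}{13}b_{N+1}<\frac43b_{N+1}$.
\end{proof}

\begin{remark}
The same argument applies to any finite set $A$ of digits. If $m=\min A$, replace $\phi$ by $\gamma=(m+\sqrt{m^2+4})/2$, use the half-plane $\operatorname{Re}x\ge-m/2$, and write $T_a(x)=T_m(x+a-m)$. The result is $|\delta_n(s)|\le3(\#A)^n\gamma^{-n^2}$ for $s\ge1/2$.
\end{remark}

\section{The Hausdorff dimension of $E_2$}

We first check that $\D$ has no spurious zeros.

\begin{prop}\label{zero}
If $1/2\le s\le1$ and $\D(s)=0$, then $s=\dim(E_2)$.
\end{prop}

\begin{proof}
Since $\Delta(1,s)=0$, the function
$$
F(z)=\frac{\Delta(z,s)}{1-z}=1+\sum_{n=1}^\infty\D_n(s)z^n
$$
is entire, and $\D_n(s)=-\sum_{k>n}\delta_k(s)$. By Proposition \ref{taylor} and (\ref{ratio}),
$$
\sum_{n=2}^\infty|\D_n(s)|\le\sum_{k=3}^\infty(k-2)b_k<\frac13\Big(\frac{14}{13}\Big)^2<\frac25\,.
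$$
The remaining coefficient is $\D_1(s)=1-t_1(s)$. The two multipliers of period one are $-\phi^{-2}$ and $-(1+\sqrt2)^{-2}$, and $t_1$ is decreasing, so
$$
\frac25<\frac1{2+\phi}+\frac1{4+2\sqrt2}=t_1(1)\le t_1(s)\le t_1(1/2)=\frac1{\sqrt5}+\frac1{\sqrt8}<1\,.
$$
Thus $|\D_1(s)|<3/5$, and therefore $|F-1|<1$ on the closed unit disc. It follows that $\log F$ is holomorphic on a disc of radius greater than 1. By (\ref{delta}) its Taylor series is $\sum_{n\ge1}(1-t_n(s))z^n/n$, so $t_n(s)\to1$.

Since $|\mu_\a|\le q^n$, the sum in (\ref{pressure}) also tends to 1. Hence $P(s)=0$, and Bowen's formula gives $s=\dim(E_2)$.
\end{proof}

The endpoints considered in \cite{jp18} are the rational numbers
\begin{align*}
s^-=0.&53128050627720514162446864736847178549305910901839\\
&877988839780392752953564383134591810957018118523987
\end{align*}
and $s^+=s^-+2\cdot10^{-101}$, which share their first 100 decimal digits. Evaluating the finite sum $\D_{25}$ at these points gives
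\begin{equation}\label{values}
\begin{aligned}
\D_{25}(s^-)&=-1.584605810787991\ldots\times10^{-101}\,,\\
\D_{25}(s^+)&=\phantom{-}1.454514082498475\ldots\times10^{-101}\,,
\end{aligned}
\end{equation}
as reported in \cite[\S6]{jp18}. This arithmetic, which involves only (\ref{tn}) and (\ref{delta}), is the sole machine computation on which we rely.

\begin{theorem}[Jenkinson \& Pollicott]\label{e2theorem}
$s^-<\dim(E_2)<s^+$.
\end{theorem}

\begin{proof}
We have $\phi^{24}=46368\phi+28657>10^5$ and $\phi^4>6$, and $26^2=28\cdot24+4$. So for all $s\ge1/2$, Corollary \ref{tail} gives
$$
|\D(s)-\D_{25}(s)|<2^{28}\phi^{-676}<\frac{2^{28}}{6}\cdot10^{-140}<10^{-132}\,.
$$
With (\ref{values}) this yields $\D(s^-)<0<\D(s^+)$. Being continuous, $\D$ vanishes at some point of $(s^-,s^+)$, and by Proposition \ref{zero} that point is $\dim(E_2)$.
\end{proof}

\begin{remark}
Periods up to 22 would have been enough, which means about one eighth as many periodic points. Indeed $\sum_{n\ge23}b_n<2^{25}\phi^{-529}<10^{-102}$. So by (\ref{values}) the numbers $\D_{22}(s^\pm)$ have the required signs and exceed $10^{-101}$ in modulus, while differing from $\D(s^\pm)$ by less than $10^{-102}$. Period 21 is not enough: the value $\delta_{22}(s^-)\approx-5.99\times10^{-101}$ in \cite[Table 2]{jp18} makes $\D_{21}(s^-)$ positive.
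\end{remark}

\begin{remark}
There is an independent check on (\ref{values}), which is not part of the proof. The linear function taking these two values at $s^\pm$ vanishes at $s^-+1.04280572430\ldots\times10^{-101}$. This predicts that the decimal digits of $\dim(E_2)$ in places 101 to 112 are $804280572430$, and these are the digits found in \cite{pv} by the min-max method.
\end{remark}

\begin{remark}
A reader who wishes to redo the arithmetic need not enumerate periodic points. The proof of Proposition \ref{taylor} shows that $\det(I-M_N)\to\D(s)$. Applying Hadamard's inequality to the principal minors which involve an index $k\ge N$ then gives
$$
|\D(s)-\det(I-M_N)|\le\Big(\sum_{k\ge N}c_k\Big)\prod_{k\ge0}(1+c_k)\le2e^2\phi^{-2N}\,.
$$
For $N=252$ this is less than $10^{-103}$, so (\ref{values}) could be replaced by the values of two explicit determinants of order 252. We have not carried out this alternative computation, and the proof above does not depend on it.
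\end{remark}

\end{document}
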